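# Onset law and long-time rate for the dispersion of finite-size particles in open chaotic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small neutrally buoyant particles in an open chaotic flow spread about the unstable manifold of the chaotic saddle. We determine this dispersion for hyperbolic saddles. In the limit of small initial slip, we obtain an exact expression valid at every iterate, for both the continuous and the discrete dynamics. Its geometric factor, previously fitted numerically, is an explicit sum over the gaps of the manifold. For the nonlinear discrete dynamics we also obtain the long-time exponential rate of the dispersion of the particles that stay close to the saddle with small slip. These particles return to the fractal exponentially fast when the damping exceeds the Lyapunov exponent of the saddle, even where the linear response diverges. Below this threshold the rate vanishes and the particles escape faster than passive tracers.

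## I. Introduction

Dye released in an open, time-periodic flow is soon washed away, except for a small part that lingers near a chaotic saddle [1]. This part is drawn into filaments along the unstable manifold of the saddle. Real tracers have a finite size, and even when their density matches that of the fluid they can detach from fluid trajectories in regions of large strain [2]. It is therefore important to know how accurately they mark the filaments.

Vilela, de Moura and Grebogi [3] measured this accuracy by the *dispersion*, the mean distance from the particles to the unstable manifold. They worked with the bailout map of Ref. [4] and wrote the dispersion at the second iterate as $F(\delta_\gamma)$. The dynamical factor $\delta_\gamma$ was approximated with averaged Jacobians of random relative orientation. The geometric function $F$ was fitted to data and found to be nearly linear. An analytical form of $F$, later iterates and the continuous dynamics were left open. Subsequent work has given criteria for the attractivity of passive motion [5] and numerical studies of the saddle with memory forces [6]. We know of no later quantitative theory of the dispersion.

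In this paper we derive two laws. The first gives the dispersion at every iterate in the small-slip limit, with no closure assumption and no fitted function. The second gives its long-time rate at a fixed initial slip, keeping the nonlinear feedback of the slip on the trajectory.

Several ideas come from earlier work. The description of magnifications of a hyperbolic Cantor set by a flow is due to Bedford and Fisher [7]. Gap sums and the lattice/nonlattice distinction are familiar from the Minkowski content [8]. The comparison of damping with a Lyapunov exponent appears in Ref. [2] and in blowout bifurcations [9], including those of saddles [10]. Fluctuating stretching rates were used for decaying chemical fields in Ref. [11], and our counting of orbits follows the usual treatment of escape rates [12]. What is new is the resulting distance to the fractal. In particular, we must show that the slip really carries particles into the gaps, rather than along the filaments or onto other filaments.

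## II. Continuous description of the dynamics

Let $\mathbf u$ be a planar incompressible flow of period one, with Jacobian $\mathsf J_{\mathbf u}$. Without the history and Faxén terms, the position $\mathbf r$ and slip velocity $\mathbf A$ of a neutrally buoyant sphere obey [2,13]

$$
\dot{\mathbf r}=\mathbf u+\mathbf A,\qquad 
\dot{\mathbf A}=-\Big(\mathsf J_{\mathbf u}+\frac{2}{3\,\mathrm{St}}\Big)\mathbf A , \tag{1}
$$

where St is the Stokes number. We take $\mathbf u$ smooth in space along the orbits considered.

Let $f$ be the stroboscopic map of the fluid. A particle released at $y$ with slip $\varepsilon\xi$ is found after $n$ periods at

$$
x_n=f^n(y)+\varepsilon\,\mathsf M_n(y)\,\xi+O(\varepsilon^2). \tag{2}
$$

By variation of constants,

$$
\mathsf M_n=\int_0^n\mathsf X(n)\mathsf X(t)^{-1}\mathsf Y(t)\,dt . \tag{3}
$$

Here $\dot{\mathsf X}=\mathsf J_{\mathbf u}\mathsf X$ and $\dot{\mathsf Y}=-(\mathsf J_{\mathbf u}+2/(3\,\mathrm{St}))\mathsf Y$ along the fluid trajectory, and both matrices start at the identity.

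## III. The open flow model

We take $f$ to be a $C^3$ diffeomorphism, preserving area and orientation, on a neighborhood of a compact mixing region. Orbits that leave this region never return. We assume:

1. The orbits that stay in the region for all times form a topologically mixing hyperbolic Cantor set $\Sigma$ in its interior.
2. The logarithms of the moduli of the unstable multipliers of the periodic orbits are not all integer multiples of one number.
3. The unstable directions at the points of $\Sigma$ are not all parallel.

The last two assumptions exclude degenerate cases. We write $W=W^u(\Sigma)$.

Choose Hölder continuous unstable and stable vectors $e^u,e^s$ on $\Sigma$, with $\det(e^u,e^s)=1$, such that

$$
Df\,e^u(y)=\Lambda(y)\,e^u(fy),\qquad Df\,e^s(y)=\frac{e^s(fy)}{\Lambda(y)},\qquad |\Lambda|>1 .
$$

Put $\hat\Lambda_n(y)=\Lambda(y)\cdots\Lambda(f^{n-1}y)$ and $\Lambda_n=|\hat\Lambda_n|$. The turning of the unstable direction in one step is measured by

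$$
g(y)=\det\big(e^u(fy),e^u(y)\big).
$$

Since $\Sigma$ contains a dense orbit, assumption 3 implies $g\not\equiv0$.

We use the following standard facts.

*Geometry* [14,15]. Close to $\Sigma$, the set $W$ is the union of the local unstable manifolds of points of $\Sigma$. These leaves extend to a $C^1$ foliation, and they cut stable manifolds in Cantor sets of bounded distortion. Every short stable arc therefore contains a gap of comparable length. Carrying this along the foliation gives *porosity*: there is $\vartheta>0$ such that every short segment near $y\in\Sigma$, parallel to $e^s(y)$ and of length $\ell$, contains a point at distance at least $\vartheta\ell$ from $W$.

*Statistics* [14,16]. Let $P(\beta)$ be the topological pressure of $-\beta\ln|\Lambda|$. Its equilibrium measure $\mu_\beta$ is mixing and has full support. The Lyapunov exponent and entropy of $\mu_\beta$ are

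$$
\lambda_\beta=-P'(\beta),\qquad h_\beta=P(\beta)+\beta\lambda_\beta .
$$

By assumption 2, $P$ is strictly convex, so $\lambda_\beta$ decreases strictly to a limit $\lambda_\infty>0$. The natural measure is $\mu=\mu_1$, the passive escape rate is $\kappa=-P(1)$, and the topological entropy is $h_0=P(0)$.

The Gibbs property states that the points of $\Sigma$ following the orbit of $y$ for $n$ steps, within a fixed small distance or through the same Markov rectangles, have $\mu_\beta$-measure comparable to $e^{-nP(\beta)}\Lambda_n(y)^{-\beta}$. If one point $y$ is chosen for each itinerary at times $0,\dots,n$ in a Markov partition, then

$$
\sum_y\Lambda_k^{-\beta}\Big(\frac{\Lambda_k}{\Lambda_n}\Big)^{\beta'}\le \mathrm{const}\times e^{kP(\beta)+(n-k)P(\beta')},\qquad 0\le k\le n. \tag{4}
$$

## IV. Discrete description of the dynamics

The bailout map [3,4] is

$$
x_{n+1}=f(x_n)+w_n,\qquad w_{n+1}=e^{-\gamma}Df(x_n)\,w_n , \tag{5}
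$$

with $\gamma>0$. We call $w_n$ the slip, and $e^{-\gamma}$ is the Stokes parameter. For $x_0=y$ and $w_0=\varepsilon\xi$, Eq. (2) holds with

$$
\mathsf M_n(y)=\sum_{k=0}^{n-1}e^{-\gamma k}\,Df^{\,n-1-k}(f^{k+1}y)\,Df^k(y). \tag{6}
$$

Along an orbit of $\Sigma$, the amplification of an infinitesimal slip is described by

$$
\hat G_k=e^{-\gamma k}\hat\Lambda_k,\qquad G_k=|\hat G_k| .
$$

## V. Dispersion of the ensemble of finite-size particles

### A. Onset

As in Ref. [3], distribute the initial positions according to $\mu$. Give the particles an independent slip $\varepsilon\xi$, where $\xi$ is bounded and isotropically distributed. The dispersion is $D_n(\varepsilon)=\langle d(x_n,W)\rangle$.

To describe the transverse structure of $W$, we use the linearizing parametrizations $\psi_y$ of the stable manifolds [17]. They satisfy

$$
\psi_y(0)=y,\qquad \psi_y'(0)=e^s(y),\qquad f(\psi_y(r))=\psi_{fy}(r/\Lambda(y)).
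$$

Define $K_y=\{r:\psi_y(r)\in\Sigma\}$ near $r=0$, and extend it to the whole line by

$$
K_{fy}=K_y/\Lambda(y). \tag{7}
$$

For a gap of $K_y$, on either side of the origin, let $r_-<r_+$ be the distances of its ends from the origin.

**First law.** *Under assumptions 1 and 2, for every $n\ge1$ and for either Eq. (1) or Eq. (5),*

$$
\lim_{\varepsilon\to0}\frac{D_n(\varepsilon)}{\varepsilon}=\chi\,\delta_n,\qquad 
\delta_n=\frac2\pi\langle|\xi|\rangle\int\big|\mathsf M_n(y)^{T}\nu(f^ny)\big|\,d\mu(y), \tag{8}
$$

*where $\nu$ is the unit normal to $e^u$. The constant $\chi\in(0,1)$ depends only on the saddle:*

$$
\chi=\frac1{\lambda_1}\int\sum_{\substack{\text{gaps of }K_y\\ 1\le r_-<|\Lambda(y)|}}\ln\frac{r_-+r_+}{2\sqrt{r_-r_+}}\;d\mu(y). \tag{9}
$$

### B. Long times

At fixed $\varepsilon$, almost all particles eventually leave the saddle, so we follow a droplet and observe its survivors. Fix $p\in\Sigma$ and a compact set $\Omega\subset\mathbb R^2$ with nonempty interior. Take $x_0$ uniform in the disk of radius $\eta$ about $p$, and $w_0$ independently uniform in $\varepsilon\Omega$.

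A particle of Eq. (5) *survives* to time $n$ if

$$
d(x_k,\Sigma)\le\eta\quad\text{and}\quad |w_k|\le\eta\qquad(0\le k\le n).
$$

The second condition restricts attention to small slip, which is also the range of validity of Eq. (1). Let $Z_n$ be the surviving fraction and $E_n$ the mean of $d(x_n,W)$ over the survivors.

We write $X_n\doteq e^{rn}$ when the following holds. For every $\tau>0$, every sufficiently small $\eta$, and every $\varepsilon>0$ sufficiently small depending on $\eta$,

$$
|n^{-1}\ln X_n-r|\le\tau\quad\text{for all large }n .
$$

Thus time tends to infinity with the window and the initial slip held fixed. The symbols $\lesssim$ and $\gtrsim$ denote the one-sided versions.

For $\gamma>\lambda_\infty$, define

$$
Q(\gamma)=\min_{\beta\ge0}\big[P(\beta)+(\beta-1)\gamma\big]=h_{\beta_\gamma}-\gamma . \tag{10}
$$

The minimizer $\beta_\gamma$ solves $\lambda_\beta=\gamma$ if $\gamma<\lambda_0$, and is zero otherwise.

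**Second law.** *Under assumptions 1–3, if $\gamma>\lambda_1$, then*

$$
Z_n\doteq e^{-\kappa n},\qquad E_n\doteq e^{Rn},\qquad R=\kappa+\max\{Q(\gamma),P(2)\}<0 . \tag{11}
$$

*If $\lambda_\infty<\gamma\le\lambda_1$ and $\Omega$ does not meet the line $\mathbb R e^s(p)$, then*

$$
Z_n\doteq e^{Q(\gamma)n},\qquad E_n\doteq e^{0\cdot n}. \tag{12}
$$

## VI. Theory for the dispersion

### A. The first law

Fix $y\in\Sigma$ and a vector $v$, whose stable component is $\zeta=\det(e^u(y),v)$. Near $y$, the set $W$ consists of the leaves through $\psi_y(r)$, $r\in K_y$. Their tangents vary continuously. In a disk of radius $O(\varepsilon)$ about $y$, each leaf is therefore within $o(\varepsilon)$ of the line $y+re^s+\mathbb Re^u$. The point of $W$ nearest to $y+\varepsilon v$ lies in such a disk, so

$$
d(y+\varepsilon v,W)=\frac{d(\varepsilon\zeta,K_y)}{|e^u(y)|}+o(\varepsilon). \tag{13}
$$

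Define

$$
\Phi(y,t)=\frac{d(e^t,K_y)+d(-e^t,K_y)}{2e^t}\in[0,1].
$$

We apply Eq. (13) at $f^ny$ with $v=\mathsf M_n\xi$. Using Eq. (2), the symmetry $\xi\to-\xi$, the identity $|\zeta|/|e^u|=|\nu\cdot v|$ and dominated convergence, we find

$$
\frac{D_n(\varepsilon)}\varepsilon=\Big\langle|\nu\cdot\mathsf M_n\xi|\;\Phi\big(f^ny,\ln|\zeta|+\ln\varepsilon\big)\Big\rangle+o(1). \tag{14}
$$

The weight $|\nu\cdot\mathsf M_n\xi|$ has mean $\delta_n$, because $|\cos\theta|$ has mean $2/\pi$.

By Eq. (7), $\Phi(y,t)=\Phi(fy,t-\ln|\Lambda(y)|)$. Hence $\Phi$ is a bounded function on the suspension of $f|_\Sigma$ with roof $\ln|\Lambda|$. Changing $\ln\varepsilon$ amounts to running the suspension flow, which preserves the probability measure $m=\mu\times dt/\lambda_1$. A suspension of a Gibbs measure under a Hölder roof is mixing when the periodic sums of the roof lie in no discrete subgroup of $\mathbb R$ [16,18]. This is assumption 2.

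For fixed $y$, isotropy implies that $\ln|\zeta|$ has a density on the event $\zeta\ne0$, and the event $\zeta=0$ carries no weight. Since $\mu$ is invariant, the weighted distribution of $(f^ny,\ln|\zeta|)$ projects to a measure $\rho\,dm$ with $\int\rho\,dm=\delta_n$. Mixing, applied to the integrable function $\rho$ and the bounded function $\Phi$, shows that Eq. (14) tends to $\delta_n\int\Phi\,dm$. This proves Eq. (8) with

$$
\chi=\int\Phi\,dm=\frac1{2\lambda_1}\int d\mu(y)\int_{1\le|r|<|\Lambda(y)|}d(r,K_y)\,\frac{dr}{r^2}. \tag{15}
$$

As $K_y$ is closed, nowhere dense and larger than $\{0\}$, we have $0<\chi<1$.

It remains to sum over gaps. The measure $d(r,K_y)\,r^{-2}\,dr\,d\mu(y)$ is invariant under $(y,r)\mapsto(fy,r/\Lambda(y))$, and the region in Eq. (15) contains exactly one point of each orbit of this map.

The origin is an end of a gap only when $y$ lies on the unstable manifold of one of finitely many periodic orbits [19], and such points have $\mu$-measure zero. Therefore the union of the gaps with $1\le r_-<|\Lambda(y)|$ also contains exactly one point of almost every orbit, and we may integrate over it instead. Each gap contributes

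$$
\int_{r_-}^{r_+}\min(r-r_-,\,r_+-r)\,\frac{dr}{r^2}=\ln\frac{(r_-+r_+)^2}{4r_-r_+}.
$$

Since $\chi$ is finite, unbounded gaps almost surely do not occur. Equation (9) follows.

### B. Nonlinear motion near an orbit

From now on, $C$ and $c$ are positive constants independent of $\eta,\varepsilon,n$, as are the constants in $O(\cdot)$. The constants $C_*$ and $c_*$ are only required to be independent of $n$.

Along an orbit $y_k=f^ky$ of $\Sigma$, write

$$
x_k=y_k+u_ke^u(y_k)+s_ke^s(y_k),\qquad w_k=a_ke^u(y_k)+b_ke^s(y_k).
$$

Put $z_k=(u_k,s_k)$ and use the maximum norm in these components. With $\mathsf L_k=\mathrm{diag}(\Lambda(y_k),1/\Lambda(y_k))$, Eq. (5) becomes

$$
\begin{aligned}
z_{k+1}&=\mathsf L_kz_k+O(|z_k|^2)+O(|w_k|),\\
(a_{k+1},b_{k+1})^T&=e^{-\gamma}\big[\mathsf L_k+O(|z_k|)\big](a_k,b_k)^T .
\end{aligned}\tag{16}
$$

The $O(|w_k|)$ term is linear in $w_k$. The other two remainders have derivatives $O(|z_k|)$ and $O(1)$, respectively.

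We say that a trajectory is in the *tube* of $y$ if $|z_k|,|w_k|\le C\eta$ for $k\le n$. We need three estimates in a tube.

*Slip.* The second line of Eq. (16) gives, using only the bound on $z$,

$$
|w_k|\le C\varepsilon\,G_k\,e^{C\eta k}. \tag{17}
$$

*Separation.* Consider two trajectories with the same $s_0$ and $w_0$. We claim that, for a suitable constant $L$,

$$
|\Delta s_k|\le|\Delta u_k|,\qquad|\Delta w_k|\le L\eta\,|\Delta u_k| .
$$

This holds at $k=0$. If it holds at time $k$, Eq. (16) gives, with $\Lambda=\Lambda(y_k)$,

$$
\begin{aligned}
|\Delta u_{k+1}|&=\big[|\Lambda|+O((1+L)\eta)\big]|\Delta u_k|,\\
|\Delta s_{k+1}|&\le\big[|\Lambda|^{-1}+C(1+L)\eta\big]|\Delta u_k|,\\
|\Delta w_{k+1}|&\le\big[e^{-\gamma}(|\Lambda|+C\eta)L+C\big]\eta\,|\Delta u_k| .
\end{aligned}
$$

Choosing $L(1-e^{-\gamma})>C+1$ and then $\eta$ small closes the induction. Consequently

$$
|\Delta u_n|=\Lambda_n\,e^{O(\eta n)}\,|\Delta u_0| . \tag{18}
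$$

*Transverse displacement.* The unstable leaf through $y_k$ is a $C^2$ graph $s=\omega_k(u)$ with $\omega_k(0)=\omega_k'(0)=0$. Put $\zeta_k=s_k-\omega_k(u_k)$, so that $d(x_k,W)\le C|\zeta_k|$.

The map $f$ sends this leaf to the next one, and multiplies the offset from it by $(1+O(|z_k|))/\Lambda(y_k)$. Adding $w_k$ then changes the offset by the stable component of $w_k$ at $y_{k+1}$, up to $O(\eta|w_k|)$. Thus

$$
\zeta_{k+1}=\frac{1+O(|z_k|)}{\Lambda(y_k)}\,\zeta_k+g(y_k)\,a_k+O\big(|b_k|+\eta|w_k|\big). \tag{19}
$$

### C. Upper bounds

Let $N_n=Z_nE_n$, which is the integral of $d(x_n,W)$ over the surviving initial conditions.

The positions of a survivor form an $\eta$-pseudo-orbit within $\eta$ of $\Sigma$. By the shadowing lemma they are $C\eta$-close to an orbit of $\Sigma$. Take a Markov partition of diameter at most $\eta$, and one point $y$ for each itinerary. The tubes of these points contain all survivors. By Eq. (18) and integration over $(s_0,w_0)$, each tube has probability at most $C_*e^{C\eta n}/\Lambda_n$. Equation (4) gives

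$$
Z_n\lesssim e^{nP(1)}=e^{-\kappa n}. \tag{20}
$$

Suppose first that $\gamma>\lambda_1$, and put $q=1-\beta_\gamma\in(0,1]$. The slip of a survivor is bounded both by $C\eta$ and by Eq. (17). Hence $|w_k|\le CG_k^q\,e^{C\eta k}$. Iterating Eq. (19),

$$
d(x_n,W)\le Ce^{C\eta n}\Big[\frac1{\Lambda_n}+\sum_{k<n}\frac{\Lambda_k}{\Lambda_n}G_k^q\Big].
$$

We multiply by the probability of the tube and sum over $y$. The $k$th term contains $e^{-q\gamma k}\Lambda_k^{q-1}(\Lambda_k/\Lambda_n)^2$, and $P(1-q)-q\gamma=Q(\gamma)$. By Eq. (4),

$$
N_n\le C_*e^{C\eta n}\sum_{k=0}^{n}e^{kQ+(n-k)P(2)}\lesssim e^{n\max\{Q,P(2)\}} . \tag{21}
$$

Suppose next that $\lambda_\infty<\gamma\le\lambda_1$ and that $\Omega$ avoids $\mathbb Re^s(p)$. For small $\eta$, every initial slip has $|a_0|\ge c\varepsilon$ and lies in a fixed cone $|b|\le C|a|$. Equation (16) preserves this cone, so $|a_n|\ge c\varepsilon G_ne^{-C\eta n}$.

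A tube can therefore contain a survivor only if $C_*e^{C\eta n}/G_n\ge1$. We insert this ratio, raised to the power $\beta_\gamma-1\ge0$, in the sum over tubes:

$$
Z_n\le C_*e^{C\eta n}\,e^{(\beta_\gamma-1)\gamma n}\sum_y\Lambda_n^{-\beta_\gamma}\lesssim e^{nQ}. \tag{22}
$$

### D. Lower bounds

Fix $\beta\ge0$ with $\lambda_\beta<\gamma$. We shall prove

$$
Z_n\gtrsim e^{n(h_\beta-\lambda_\beta)}, \tag{23}
$$

and, if $2\lambda_\beta\ne\gamma$,

$$
N_n\gtrsim e^{n(h_\beta-\min\{\gamma,\,2\lambda_\beta\})}. \tag{24}
$$

**Choice of orbits.** We first choose a set $\mathcal B$ in which the reference orbits will end. If $\gamma\ge2\lambda_\beta$, take $\mathcal B=\Sigma$. If $\gamma<2\lambda_\beta$, the ergodic theorem shows that the series

$$
\bar\Theta(y)=\sum_{j\ge1}\frac{e^{\gamma j}}{\Lambda_j(f^{-j}y)^2},\qquad
\Theta(y)=\sum_{j\ge1}\frac{e^{\gamma j}\,(g\Lambda)(f^{-j}y)}{\Lambda_j(f^{-j}y)^2}
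$$

converge $\mu_\beta$-almost everywhere. The second satisfies

$$
\Theta(fy)=e^\gamma\Lambda(y)^{-2}\big[g(y)\Lambda(y)+\Theta(y)\big].
$$

If $\Theta$ vanished almost everywhere, so would $g$. This is impossible, because $g$ is continuous, $g\not\equiv0$, and $\mu_\beta$ has full support. By Egorov's theorem there is a set $\mathcal B$ of positive measure on which both series converge uniformly, $\bar\Theta\le C$ and $|\Theta|\ge c$. This set does not depend on $\eta$.

Take a small $\tau>0$ with $3\tau<\gamma-\lambda_\beta$. For Eq. (24), require also $3\tau<|\gamma-2\lambda_\beta|$. Then take $\eta$ so small that $C\eta<\tau$. Let $\mathcal A$ consist of the points of $\Sigma$ within $\eta/2$ of $p$ for which

$$
|\ln\Lambda_k-k\lambda_\beta|\le\tau k+H\qquad\text{for all }k\ge0 . \tag{25}
$$

By the ergodic theorem, $\mu_\beta(\mathcal A)>0$ for large $H$. By mixing, the measure of $\mathcal A\cap f^{-n}\mathcal B$ is bounded below for all large $n$.

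In $\mathcal A\cap f^{-n}\mathcal B$, choose a maximal family of points whose orbits pairwise separate by more than $2\eta$ at some time $k\le n$. Every point of the set follows a member of the family within $2\eta$. The Gibbs property and Eq. (25) then show that the family has at least

$$
c_*\,e^{n(h_\beta-\beta\tau)} \tag{26}
$$

members.

**Construction of survivors.** Let $y$ be a member. Put $\eta'=c\eta$, with $c$ so small that $|z_k|\le\eta'$ implies that $x_k$ is within $\eta/2$ of $y_k$. As long as $|z_k|\le\eta'$, Eqs. (17) and (25) give $|w_k|\le C\varepsilon e^He^{-\tau k}$. We now fix $\varepsilon$ so small that

$$
\sum_k|w_k|\le\eta^2 .
$$

Fix $|s_0|\le\eta'$ and $w_0\in\varepsilon\Omega$, and vary $u_0$. By Eq. (16), the bound $|s_k|\le\eta'$ is preserved, and the two ends $u_k=\pm\eta'$ are sent beyond opposite ends of $[-\eta',\eta']$. By Eq. (18), $u_k$ is monotone in $u_0$. Induction on $k$ gives an interval of values of $u_0$ on which $|z_k|\le\eta'$ for all $k\le n$, and which $u_0\mapsto u_n$ maps onto $[-\eta',\eta']$.

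These trajectories belong to the droplet and survive. Different members of the family give disjoint sets of trajectories. We parametrize them by $(s_0,a_0,b_0,u_n)$, noting that

$$
\Big|\frac{\partial u_0}{\partial u_n}\Big|\ge\frac{e^{-C\eta n}}{\Lambda_n}. \tag{27}
$$

Equations (25)–(27) prove Eq. (23), since $\tau$ is arbitrarily small.

**Position of the survivors.** With $\theta=\max|\Lambda|^{-1}<1$, Eq. (16) gives

$$
|u_k|\le\theta|u_{k+1}|+C(\eta|z_k|+|w_k|),\qquad
|s_{k+1}|\le\theta|s_k|+C(\eta|z_k|+|w_k|).
$$

Summing over $k$ yields $\sum_{k\le n}|z_k|\le C\eta$, uniformly in $n$. The errors in the slip equation are thus summable. First, $|w_k|\le C\varepsilon G_k$. Dividing the two components of that equation by $\hat G_{k+1}$ and iterating, we then get

$$
a_k=\hat G_k\,[a_0+O(\eta\varepsilon)],\qquad |b_k|\le C\varepsilon G_k\,(\eta+\Lambda_k^{-2}).
$$

Since $\zeta_0=s_0+O(\eta^2)$, the solution of Eq. (19) is

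$$
\zeta_n=\frac{s_0+O(\eta^2)}{\hat\Lambda_n}
+\sum_{k<n}\frac{\hat\Lambda_{k+1}}{\hat\Lambda_n}\,\hat G_k\Big[g(y_k)a_0+O\big(\varepsilon(\eta+\Lambda_k^{-2})\big)\Big]. \tag{28}
$$

If $\gamma>2\lambda_\beta$, Eq. (25) bounds $\sum_k\Lambda_kG_k=\sum_ke^{-\gamma k}\Lambda_k^2$ uniformly on $\mathcal A$. After a further reduction of $\varepsilon$, independent of $n$,

$$
\zeta_n=\hat\Lambda_n^{-1}\,[s_0+O(\eta^2)]. \tag{29}
$$

If $\gamma<2\lambda_\beta$, then $\Lambda_nG_n\to\infty$ uniformly on $\mathcal A$. We divide Eq. (28) by $\hat G_n$ and put $j=n-k$. The terms containing $g$ form the $n$th partial sum of $\Theta(y_n)a_0$. The errors containing $\varepsilon\eta$ total at most $C\varepsilon\eta\,\bar\Theta(y_n)$. The remaining terms are $O(1/(\Lambda_nG_n))$. As $y_n\in\mathcal B$, for all large $n$ we have

$$
\zeta_n=\hat G_n\,[\Theta(y_n)a_0+O(\eta\varepsilon)]. \tag{30}
$$

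**Entering the gaps.** The set $\varepsilon\Omega$ contains a square of side $c\varepsilon$ in the coordinates $(a_0,b_0)$, and we restrict $w_0$ to this square. In case (29) we vary $s_0$, and in case (30) we vary $a_0$. The other three parameters, including $u_n$, are held fixed.

The final position is

$$
x_n=y_n+u_ne^u(y_n)+[\omega_n(u_n)+\zeta_n]\,e^s(y_n).
$$

The leading term of $\zeta_n$ moves this point at constant speed along a short segment parallel to $e^s(y_n)$. The segment has length $\ell\ge c\eta/\Lambda_n$ in the first case and $\ell\ge c\varepsilon G_n$ in the second. In both cases the true position differs from the leading one by at most $C\eta\ell$.

By porosity, a fixed fraction of the segment is at distance at least $\vartheta\ell/2$ from $W$. For small $\eta$, the corresponding particles are at distance at least $\vartheta\ell/4$. Integrating over the other parameters with Eq. (27), we find that $y$ contributes to $N_n$ at least

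$$
c_*e^{-C\eta n}\,\Lambda_n^{-2}\qquad\text{or}\qquad c_*e^{-C\eta n}\,\Lambda_n^{-1}G_n=c_*e^{-C\eta n}e^{-\gamma n},
$$

respectively. Together with Eqs. (25) and (26), this proves Eq. (24).

### E. The second law

At most one value of $\beta$ satisfies $2\lambda_\beta=\gamma$, and we avoid it in the following limits. Letting $\beta\downarrow\beta_\gamma$ in Eq. (24) gives $N_n\gtrsim e^{nQ}$ for every $\gamma>\lambda_\infty$.

If $\gamma>\lambda_1$, we may also let $\beta\to2$, which gives $N_n\gtrsim e^{n(h_2-2\lambda_2)}=e^{nP(2)}$. These two bounds match Eq. (21). Equation (23) with $\beta=1$ matches Eq. (20). Dividing $N_n$ by $Z_n$ gives the rates in Eq. (11).

To see that $R<0$, note that $P(2)<P(1)=-\kappa$. Moreover, the bracket in Eq. (10) equals $-\kappa$ at $\beta=1$, where its derivative is $\gamma-\lambda_1$. Hence $Q<-\kappa$ whenever $\gamma\ne\lambda_1$.

If $\lambda_\infty<\gamma\le\lambda_1$, we use Eq. (22) and the bound $N_n\le\eta Z_n$, which holds because $\Sigma\subset W$. They show that $N_n$ and $Z_n$ both have rate $Q$. This proves Eq. (12).

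## VII. Results

*The geometric function.* In Ref. [3], $F(\delta)$ was evaluated by displacing points of the saddle by $\pi\delta/2$ in random directions. This is our case $n=1$ of Eq. (6), with $|\xi|=\pi/2$ and $\varepsilon=\delta$. Therefore

$$
F(\delta)=\chi\,\delta+o(\delta).
$$

For hyperbolic saddles this proves the linear behavior observed there, and Eq. (9) gives its slope. At the second iterate, the approximate dynamical factor of Ref. [3] is replaced by the exact one,

$$
\delta_2=\frac2\pi\langle|\xi|\rangle\int\Big|\big[Df(fy)+e^{-\gamma}Df(y)\big]^T\nu(f^2y)\Big|\,d\mu .
$$

*Growth of the linear response.* For the map, with $\gamma\le h_0-P(2)$ and $\langle|\xi|\rangle>0$,

$$
\limsup_{n\to\infty}\frac1n\ln\delta_n=h_0+\kappa-\gamma . \tag{31}
$$

Indeed, the stable component $\zeta_n$ of $\mathsf M_n\xi$ is bounded by $C\sum_{k<n}G_k\Lambda_k/\Lambda_n$. The Gibbs property and Eq. (4) give

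$$
\delta_n\le Ce^{\kappa n}\sum_{k<n}e^{k(h_0-\gamma)+(n-k)P(2)}\le Cn\,e^{n(h_0+\kappa-\gamma)}.
$$

Conversely, for $\xi=e^u(y)$ we have exactly $\zeta_{n+1}-\zeta_n/\Lambda(y_n)=g(y_n)\hat G_n$. The function $|g|$ is bounded below on some cylinder of the Markov partition, and at least $ce^{nh_0}$ itineraries enter that cylinder at time $n$. Hence, for large $n$,

$$
\delta_{n+1}+\delta_n\ge c\int|g(f^ny)|\,G_n\,d\mu\ge c\,e^{n(h_0+\kappa-\gamma)} .
$$

*The threshold.* Strict convexity gives $\lambda_1<h_0+\kappa<\lambda_0$. In the interval $\lambda_1<\gamma<h_0+\kappa$, the linear response (31) is unbounded, while the dispersion of the survivors decays by Eq. (11). Extrapolating the onset theory in time thus gives the wrong threshold. The linear response is dominated by rare, strongly stretched orbits, and at any fixed slip the particles on these orbits leave the window.

Just above the true threshold, expanding Eq. (10) about $\beta=1$ gives

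$$
R\simeq-\frac{(\gamma-\lambda_1)^2}{2P''(1)} .
$$

Below the threshold, the escape rate $-Q(\gamma)$ strictly exceeds $\kappa$. For large $\gamma$, the rate saturates at $R=\kappa+P(2)$. This value comes from the initial offset in Eq. (29) and is independent of the particle size.

*An example.* Consider a saddle satisfying our assumptions that is smoothly conjugate to a two-branch affine horseshoe with multipliers 3 and 6. Then

$$
P(\beta)=\ln(3^{-\beta}+6^{-\beta}),\qquad h_0=\kappa=\ln2,\qquad e^{\lambda_1}=3\cdot2^{1/3}.
$$

Writing $e^\gamma=3\cdot2^{\sigma}$, the second law gives

$$
R=\begin{cases}
0, & 3<e^\gamma\le3\cdot2^{1/3},\\[2pt]
\ln2-\gamma-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma), & 3\cdot2^{1/3}\le e^\gamma\le3\sqrt2,\\[2pt]
\ln4-\gamma, & 3\sqrt2\le e^\gamma\le72/5,\\[2pt]
\ln(5/18), & e^\gamma\ge72/5 .
\end{cases}
$$

The first line requires the condition on $\Omega$ stated before Eq. (12). The linear response grows exponentially for $e^\gamma<4$.

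## VIII. Conclusions

We have obtained the small-slip dispersion at every iterate as the product of an exact dynamical factor and a geometric constant, which is a sum over the gaps of the unstable manifold. The constant is the same for all times, all Stokes parameters and both descriptions of the dynamics. For the nonlinear map, the long-time rate is determined by the topological pressure. Survivors return to the fractal exponentially fast above the threshold $\gamma=\lambda_1$.

These results assume hyperbolicity, which we have not verified for the blinking vortex-source flow of Ref. [3]. The long-time rates are exact in the limit of a small window, and they do not describe particles that return after an excursion at large slip. Equation (12) says that the exponential decay rate vanishes in this limit; it does not say that $E_n$ stays bounded away from zero.

The analogue of the second law for Eq. (1) remains open. There the slip is amplified by the matrix $\mathsf Y$ of Eq. (3), whose growth rate need not be tied to the stretching of the fluid.
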